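\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\newtheorem{quest}[thr]{Question}
\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}
\numberwithin{equation}{section}

\newcommand{\trop}{\operatorname{rk}_t}
\newcommand{\Kap}{\operatorname{rk}_K}
\newcommand{\Kf}{\mathbf{K}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\bl}{\bar{\ell}}

\begin{document}

\title[Which minors form a tropical basis?]{Which minors form a tropical basis?\\ A short proof of Shitov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shitov determined all $d$, $n$, $r$ for which the $r$-by-$r$ minors of a $d$-by-$n$ matrix of variables are a tropical basis. We give a short and self-contained proof of his theorem. The case analysis for matrices with six rows is replaced by a completion argument for lattices.
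\end{abstract}

\maketitle

\section{Introduction}

In the \textit{tropical semiring} $(\R,\min,+)$, the usual definitions of the rank of a matrix stop being equivalent. We compare two of them, both studied by Develin, Santos, and Sturmfels~\cite{DSS}.

\begin{defn}
A matrix $S\in\R^{k\times k}$ is \textit{tropically non-singular} if exactly one permutation $\sigma$ minimizes $s_{1,\sigma(1)}+\ldots+s_{k,\sigma(k)}$. The \textit{tropical rank} $\trop(A)$ is the largest size of a tropically non-singular submatrix of $A$.
\end{defn}

Let $\Kf$ be the field of series $\sum_{e\in\R}a_et^e$ with complex coefficients and well-ordered support. The least exponent occurring in $a\in\Kf$ is written $\deg a$, and $\deg 0=\infty$.

\begin{defn}
A \textit{lift} of $A\in\R^{d\times n}$ is a matrix $F$ over $\Kf$ with $\deg f_{ij}=a_{ij}$ for all $i,j$. The \textit{Kapranov rank} $\Kap(A)$ is the least rank of a lift of $A$.
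\end{defn}

For a complex polynomial $f$ in $N$ variables, let $\Tr(f)$ be the set of weights $\omega\in\R^N$ for which the terms of $f$ of least $\omega$-weight do not form a single monomial. For an ideal $I$, put $\Tr(I)=\bigcap_{f\in I}\Tr(f)$. Generators $f_1,\ldots,f_m$ of $I$ are a \textit{tropical basis} if $\Tr(I)=\Tr(f_1)\cap\ldots\cap\Tr(f_m)$.

Let $I_r$ be the ideal generated by the $r$-by-$r$ minors of a $d$-by-$n$ matrix of variables. The sets $\Tr(f)$ of these minors intersect in $\{A:\trop(A)<r\}$, while the fundamental theorem of tropical geometry gives
\begin{equation}\label{fund}
\Tr(I_r)=\{A\in\R^{d\times n}:\Kap(A)<r\},
\end{equation}
see~\cite{SS} and~\cite[Section 3]{DSS}. So the minors are a tropical basis exactly when $\trop(A)<r$ implies $\Kap(A)<r$. Chan, Jensen, and Rubei raised the following problem.

\begin{quest}\cite[Question 1.1]{CJR}
For which $d$, $n$, $r$ does this implication hold?
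\end{quest}

The cases $r\leq3$ and $r=\min\{d,n\}$ were settled positively in~\cite{DSS}, and the case $r=4$, $\min\{d,n\}=5$ in~\cite{CJR}. Counterexamples were found for $(d,n,r)=(7,7,4)$ in~\cite{DSS} and for $(6,6,5)$ in~\cite{Sh6}. Shitov then completed the classification.

\begin{thr}\label{main}\cite{Sh}
Let $1\leq r\leq\min\{d,n\}$. The $r$-by-$r$ minors of a $d$-by-$n$ matrix of variables are a tropical basis precisely in the following cases:

(1) $r\leq3$;

(2) $r=\min\{d,n\}$;

(3) $r=4$ and $\min\{d,n\}\leq6$.
\end{thr}

The hard part is (3). In~\cite{Sh}, matrices with six rows are sorted into five families according to the positions of their column minima. The families are treated separately, with many subcases and with repeated use of the five-row theorem of~\cite{CJR}.

Our proof has no such sorting. The columns of an integer matrix generate a lattice of integer vectors. If the tropical rank is at most three, this lattice can be made semimodular by adding points one at a time. A semimodular lattice gives a tropical linear space containing the columns, and with at most six rows this space can be realized over $\Kf$. We use none of the results on special cases listed above. Apart from textbook facts on lattices and on the Fano plane, the only theorem we quote is~(\ref{fund}).

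Two of the three steps have close precedents. Hirai~\cite{Hi} described the integer points of tropical linear spaces as semimodular lattices, and the construction in Lemma~\ref{pluck} is an instance of Murota's conjugacy between L-convex and M-convex functions~\cite[Chapter 8]{Mu}. The statement of Lemma~\ref{real} is known from the work of Speyer and Sturmfels~\cite{SS}, where the six-element case rests on a computer calculation; see also~\cite{HJJS}. We prove both lemmas directly. The ingredient we have not found in the literature is the completion, Lemma~\ref{compl}.

Section 2 collects elementary facts and deals with case (2). Section 3 proves cases (1) and (3) together. In Section 4 we verify the counterexamples and deduce Theorem~\ref{main}.

\smallskip

We write $[d]=\{1,\ldots,d\}$, and $Sij$ for $S\cup\{i,j\}$. For a vector $x$ and a number $m$, the \textit{shift} $x+m$ is obtained by adding $m$ to all coordinates, and $x(I)=\sum_{i\in I}x_i$. Vectors are compared coordinatewise; $x<y$ means $x\leq y$ and $x\neq y$. The submatrix of $F$ with rows $I$ and columns $J$ is $F[I|J]$.

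\section{Preliminary results}

\subsection{Simple properties of the ranks}

Both ranks are invariant under transposition. We also need the following facts.

\begin{lem}\label{basic}
(a) A tropically non-singular matrix remains so after deleting a row and the column matched to it by the minimizing permutation.

(b) The rank of any lift of $A$ is at least $\trop(A)$. This remains true if $\C$ is replaced by another field of coefficients.

(c) Let $S\in\R^{k\times k}$ and $\lambda\in\R^k$. If $\lambda_i+s_{ij}\geq\lambda_j+s_{jj}$ for all $i,j$, with strict inequality for $i<j$, then $S$ is tropically non-singular.
\end{lem}

\begin{proof}
Part (a) is immediate. For (b), the determinant of a lift of a tropically non-singular matrix has a single term of least degree, so it is nonzero. For (c), sum the inequalities along a permutation; every permutation other than the identity uses a position with $i<j$.
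\end{proof}

\begin{lem}\label{integer}
If $\trop(A)<r$ implies $\Kap(A)<r$ for all $A\in\Z^{d\times n}$, then it does so for all $A\in\R^{d\times n}$.
\end{lem}

\begin{proof}
The set $\{A:\trop(A)<r\}$ is a finite union of rational polyhedral cones, so positive multiples of its integer points are dense in it. The set~(\ref{fund}) is closed and stable under positive scaling, because every $\Tr(f)$ is.
\end{proof}

\subsection{Reduction of vectors over $\Kf$}

Let $\Of=\{a\in\Kf:\deg a\geq0\}$. Taking the constant term is a ring homomorphism $\Of\to\C$, written $a\mapsto\bar a$.

Suppose that $u_1,\ldots,u_m$ span a $\Kf$-space of dimension $\rho$. Call a $\rho$-element subfamily \textit{optimal} if its determinant has the least possible degree, and use one optimal subfamily as the coordinate basis. By Cramer's rule, every $u_i$ then lies in $\Of^\rho$. We call the vectors $\bar u_i\in\C^\rho$ the \textit{reductions} of the $u_i$. They span $\C^\rho$, and a subfamily is optimal if and only if its reductions form a basis.

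\begin{lem}\label{red}
If all the reductions $\bar u_i$ are nonzero, then some linear form $\varphi$ satisfies $\deg\varphi(u_i)=0$ for all $i$.
\end{lem}

\begin{proof}
Take a form with complex coefficients that vanishes at no $\bar u_i$.
\end{proof}

\subsection{Tropically dependent rows}

A tuple $\lambda\in(\R\cup\{\infty\})^d$ with at least one finite entry is a \textit{dependence} of the rows of $A\in\R^{d\times n}$ if $\min_i(\lambda_i+a_{ij})$ is attained at least twice for every $j$.

\begin{lem}\label{dep}
If the rows of $A\in\R^{d\times n}$ have a dependence $\lambda$, then $\Kap(A)<d$.
\end{lem}

\begin{proof}
In column $j$, choose a row $i_0$ where the minimum is attained. Put $f_{ij}=t^{a_{ij}}$ for $i\neq i_0$, and find $f_{i_0j}$ from $\sum_it^{\lambda_i}f_{ij}=0$, where $t^\infty=0$. The minimum is also attained in another row, and positive coefficients do not cancel, so $\deg f_{i_0j}=a_{i_0j}$. Thus $F$ is a lift with linearly dependent rows.
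\end{proof}

The next lemma is~\cite[Theorem 5.5]{DSS} for integer matrices. The raising procedure in the proof is of the kind used to solve tropical linear systems in~\cite{AGG, Gr}.

\begin{lem}\label{corank}
If $A\in\Z^{d\times n}$ and $\trop(A)<d$, then $\Kap(A)<d$.
\end{lem}

\begin{proof}
1. Start with $\lambda=0$ and visit the columns cyclically forever. Whenever the current column $j$ has $\min_i(\lambda_i+a_{ij})$ attained at a single row $i$, raise $\lambda_i$ by $1$. By integrality, row $i$ still attains the minimum just after this step.

2. Suppose that at some moment every row has been raised. Number the rows by their latest raising, the most recent first, and let $j(s)$ be the column that caused the latest raising of row $s$. Then $\lambda_i+a_{i,j(s)}\geq\lambda_s+a_{s,j(s)}$ for all $i$, strictly for $i<s$. Lemma~\ref{basic}(c) gives $\trop(A)=d$, a contradiction.

3. So the limit $\lambda^*\in(\Z\cup\{\infty\})^d$ of $\lambda$ has a finite entry. If $\min_i(\lambda^*_i+a_{ij})$ were attained at a single row $i$, then $\lambda_i^*$ would be finite, and yet row $i$ would be raised at every late visit to column $j$. Hence $\lambda^*$ is a dependence, and Lemma~\ref{dep} applies.
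\end{proof}

\section{Tropical rank three lifts for matrices with six rows}

\subsection{Completion to a semimodular lattice}

\begin{defn}
A \textit{module} is a nonempty set $P\subset\Z^d$ that is closed under integer shifts and under the coordinatewise minimum $x\wedge y$, and is finite up to shifts. Its \textit{height} is the largest $k$ for which $P$ contains a chain $x^0<x^1<\ldots<x^k=x^0+1$.
\end{defn}

Write $[x,y]=\{u\in P:x\leq u\leq y\}$; this set is finite. Any $x,y\in P$ have an upper bound in $P$, so they have a least one, $x\vee y$. It may be larger than the coordinatewise maximum $\max(x,y)$. As usual, $y$ \textit{covers} $x$ if $[x,y]$ has exactly two elements. We call $P$ \textit{semimodular} if $y\vee z$ covers $y$ and $z$ whenever $y$ and $z$ are distinct covers of some $x$.

For each $N\geq0$, the set
$$Q_N=\{x\in\Z^d:x_i-x_j\leq N\text{ for all }i,j\}$$
is a module, and it is also closed under $\max$. Given $A\in\Z^{d\times n}$, let $P_A$ consist of the minima of finitely many integer shifts of columns of $A$. It lies in $Q_N$ for large $N$, so it is a module. The following lemma is a discrete form of one half of~\cite[Theorem 4.2]{DSS}.

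\begin{lem}\label{height}
The height of $P_A$ is at most $\trop(A)$.
\end{lem}

\begin{proof}
Let $x^0<\ldots<x^k=x^0+1$ be a chain in $P_A$. For $s\in[k]$, choose a coordinate $i_s$ in which $x^s$ exceeds $x^{s-1}$. These coordinates are distinct. Some shifted column $c^s\geq x^{s-1}$ agrees with $x^{s-1}$ in coordinate $i_s$. Then $c^s-x^0$ is nonnegative, zero at $i_s$, and positive at $i_1,\ldots,i_{s-1}$. By Lemma~\ref{basic}(c), the rows $i_1,\ldots,i_k$ and the chosen columns give a tropically non-singular submatrix of $A$.
\end{proof}

The next lemma is the key step. It imitates the way a system of points and lines is made into a matroid, by drawing a new line through any two points not yet joined.

\begin{lem}\label{compl}
Let $k\leq3$. Every module of height at most $k$ is contained in a semimodular module of height at most $k$.
\end{lem}

\begin{proof}
Choose $Q_N$ containing the given module. Only finitely many modules lie in $Q_N$. Among those that contain the given one and have height at most $k$, take a maximal one, $P$. Suppose that $y$ and $z$ are distinct covers of $x$ in $P$, and that $y<y'<y\vee z$ for some $y'\in P$. We shall enlarge $P$ by the shifts of
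$$w=\max(y,z)\in Q_N.$$

1. Since $x<y\wedge(x+1)\leq y$, we have $y\leq x+1$, and likewise $z\leq x+1$. The chain $x<y<y'<y\vee z\leq x+1$ now forces $k=3$ and
$$y\vee z=x+1.$$
Every $u\in[x,w]$ equals $\max(u\wedge y,u\wedge z)$, where $u\wedge y\in\{x,y\}$ and $u\wedge z\in\{x,z\}$. So $u$ is one of $x,y,z,w$. If $w$ were in $P$, it would equal $y\vee z$, and $y'$ would be a fifth element of $[x,w]$. Hence $w\notin P$ and $[x,w]=\{x,y,z\}$.

2. We claim that $P'=P\cup\{w+m:m\in\Z\}$ is a module. It suffices to check that $u\wedge w\in P'$ for $u\in P$. If $u\geq x+1$, then $u\wedge w=w$. Otherwise the least integer $m$ with $u+m\geq x$ is nonnegative, and $u'=(u+m)\wedge(x+1)$ is an element of $[x,x+1]$ other than $x+1$. As $y\vee z=x+1$, the element $u'$ is not above both $y$ and $z$; say $u'\not\geq z$. Then
$$u\wedge z\leq(u+m)\wedge z=u'\wedge z=x\leq y,$$
and therefore $u\wedge w=\max(u\wedge y,u\wedge z)=u\wedge y\in P$.

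3. Suppose that $P'$ contains a chain $x^0<x^1<x^2<x^3<x^0+1$. One of its members must be a shift of $w$. We may shift the chain, and we may rotate it to $x^1<x^2<x^3<x^0+1<x^1+1$, so assume $x^0=w$. Then $x^1,x^2,x^3\in P$, and $x^1\geq y\vee z=x+1$. Thus $x^1-1<x^2-1<x^3-1$ is a chain in $[x,w]=\{x,y,z\}$, which is impossible. So $P'$ has height at most $3$, contrary to the maximality of $P$.
\end{proof}

\subsection{From a semimodular lattice to a tropical linear space}

We use the standard notions below; see~\cite{Sp}.

\begin{defn}
A \textit{tropical Pl\"ucker vector} of rank $\rho$ on $[d]$ is a real function $p$ on the $\rho$-element subsets of $[d]$ such that the least of the numbers
\begin{equation}\label{three}
p(Sij)+p(Skl),\quad p(Sik)+p(Sjl),\quad p(Sil)+p(Sjk)
\end{equation}
occurs at least twice whenever $|S|=\rho-2$ and $i,j,k,l\notin S$ are distinct. Its \textit{tropical linear space} $L(p)$ consists of all $x\in\R^d$ such that every index belongs to some set $I$ minimizing $p(I)-x(I)$.
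\end{defn}

\begin{lem}\label{pluck}
A semimodular module $P$ of height $\rho$ is contained in $L(p)$ for some tropical Pl\"ucker vector $p$ of rank $\rho$.
\end{lem}

\begin{proof}
1. A finite semimodular lattice is graded, and its rank function is submodular~\cite[Proposition 3.3.2]{St}. Apply this to the intervals of $P$. We obtain a function $h:P\to\Z$ that increases by $1$ along every cover and satisfies
$$h(x\wedge y)+h(x\vee y)\leq h(x)+h(y).$$
Shifts preserve covers, so $h(x+1)-h(x)$ does not depend on $x$, and hence it equals $\rho$.

For a nonnegative vector $\omega\in\R^d$ with coordinate sum $\rho$, put $f_\omega(x)=\omega\cdot x-h(x)$. This function is invariant under shifts, so it attains its maximum on $P$. Since $x\vee y\geq\max(x,y)$, we have
\begin{equation}\label{super}
f_\omega(x\wedge y)+f_\omega(x\vee y)\geq f_\omega(x)+f_\omega(y).
\end{equation}
Write $f_I$ when $\omega$ is the indicator vector of a $\rho$-element set $I$, and define
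$$p(I)=\max_{x\in P}f_I(x)=\max_{x\in P}\bigl(x(I)-h(x)\bigr).$$

2. \textit{If $x$ maximizes $f_\omega$ on $[x,x+1]$, then it does so on $P$.} Indeed, take $y\in P$ and put $y^m=y\wedge(x+m)$. The meet of $y^{m+1}$ and $x+m$ is $y^m$, and their join lies in $[x+m,x+m+1]$. So~(\ref{super}) gives $f_\omega(y^{m+1})\leq f_\omega(y^m)$. As $y^m=x+m$ for $m\ll0$ and $y^m=y$ for $m\gg0$, we get $f_\omega(y)\leq f_\omega(x)$.

3. Let us show that every $x\in P$ lies in $L(p)$. Take a maximal chain $x=x^0<\ldots<x^\rho=x+1$. For each $s$, choose a coordinate $i_s$ in which $x^s$ exceeds $x^{s-1}$. The set $I=\{i_1,\ldots,i_\rho\}$ can be chosen to contain any given index. If $y\in[x,x+1]$, then $y\wedge x^{s-1}<y\wedge x^s$ whenever $y_{i_s}>x_{i_s}$, so $h(y)-h(x)\geq y(I)-x(I)$. By item 2, $x$ maximizes $f_I$, that is, $p(I)-x(I)=-h(x)$. Since $p(J)-x(J)\geq-h(x)$ for all $J$, the set $I$ is a minimizer.

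4. It remains to consider the sums~(\ref{three}). Let $\omega$ be $1$ on $S$, $\frac12$ on $i,j,k,l$, and $0$ elsewhere, and let $x$ maximize $f_\omega$. Call a pair from $\{i,j,k,l\}$, say $ij$, \textit{bad} if $x$ does not maximize $f_{Sij}$. Since $f_{Sij}+f_{Skl}=2f_\omega$, each of the sums~(\ref{three}) is at least $2f_\omega(x)$, with equality if neither of its two pairs is bad.

Suppose that $ij$ is bad. By item 2 and integrality, some $y\in[x,x+1]$, with $\delta=y-x\in\{0,1\}^d$, satisfies
$$1\leq f_{Sij}(y)-f_{Sij}(x)=f_\omega(y)-f_\omega(x)+\tfrac12(\delta_i+\delta_j-\delta_k-\delta_l).$$
Hence $y$ maximizes $f_\omega$, and $y-x$ equals $(1,1,0,0)$ on $(i,j,k,l)$. If $ik$ were bad as well, we would get a maximizer $z$ with $z-x$ equal to $(1,0,1,0)$ there. By~(\ref{super}), $y\wedge z$ would be a maximizer too. But $(y\wedge z)-x$ equals $(1,0,0,0)$ there, so $f_\omega(y\wedge z)-f_\omega(x)\in\frac12+\Z$, a contradiction.

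Thus any two bad pairs are disjoint. They affect at most one of the sums~(\ref{three}), and the other two sums equal $2f_\omega(x)$.
\end{proof}

\subsection{Realization over $\Kf$}

For vectors $v_i\in\Kf^\rho$, let $v_I$ denote the list of those with $i\in I$.

\begin{lem}\label{real}
Let $p$ be a tropical Pl\"ucker vector of rank $\rho$ on $[d]$, where either $\rho\leq2$, or $\rho=3$ and $d\leq6$. Then there are $v_1,\ldots,v_d\in\Kf^\rho$ with $\deg\det(v_I)=p(I)$ for all $I$.
\end{lem}

\begin{proof}
1. For $\rho=1$, take $v_i=t^{p(i)}$. Let $\rho\geq2$. Start with any $v_1,\ldots,v_\rho$ whose determinant has degree $p([\rho])$. Suppose that $v_1,\ldots,v_m$ have been found, where $\rho\leq m<d$, and put $l=m+1$. For each $(\rho-1)$-element set $J\subset[m]$, consider the linear form
$$\ell_J(v)=t^{-p(Jl)}\det(v_J,v).$$
We need a vector $v_l$ with $\deg\ell_J(v_l)=0$ for all $J$. The forms $\ell_J$ span the dual space, so by Lemma~\ref{red} it suffices to show that all their reductions $\bl_J$ are nonzero.

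2. Let $S\subset[m]$ have $\rho-2$ elements, and let $i,j,k\in[m]\setminus S$ be distinct. The three-term Pl\"ucker identity for $v_S,v_i,v_j,v_k,v$ is a linear relation between $\ell_{Si},\ell_{Sj},\ell_{Sk}$, and the degrees of its coefficients are the numbers~(\ref{three}). Divide it by a coefficient of least degree and reduce. We get a relation between $\bl_{Si},\bl_{Sj},\bl_{Sk}$ with at least two nonzero coefficients. Consequently,
\begin{equation}\label{star}
\text{if $\bl_{Si},\bl_{Sj}$ are independent, then $\bl_{Sk}$ is a nonzero vector in their span.}
\end{equation}
For $\rho=2$, the reductions span $\C^2$, and~(\ref{star}) finishes the proof.

3. Let $\rho=3$, so that $m\leq5$. Call $a\in[m]$ \textit{full} if two of the vectors $\bl_{aj}$ are independent. By~(\ref{star}), all the $\bl_{aj}$ are then nonzero and span a two-dimensional space $\Pi_a$. Some three reductions form a basis of $\C^3$, and three pairs in $[m]$ cannot be pairwise disjoint. So a full index $a$ exists.

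Choose $\bl_{bc}\notin\Pi_a$. Then $b,c\neq a$, and $\bl_{bc}$ is independent of $\bl_{ab}$ and of $\bl_{ac}$. Hence $b$ and $c$ are full, and
$$\Pi_a\cap\Pi_b=\C\,\bl_{ab},\qquad\Pi_a\cap\Pi_c=\C\,\bl_{ac}.$$

4. Suppose that $\bl_{fg}=0$. Then $f$ and $g$ are not full, so $m=5$ and $[m]=\{a,b,c,f,g\}$. As $f$ is not full, the nonzero vectors $\bl_{af},\bl_{bf},\bl_{cf}$ are proportional. Thus $\bl_{af}$ lies in $\Pi_a\cap\Pi_b\cap\Pi_c$, and it is proportional to both $\bl_{ab}$ and $\bl_{ac}$. The same holds for $\bl_{ag}$. These four vectors then span a line, although $a$ is full. This contradiction completes the proof.
\end{proof}

We can now put the three steps together.

\begin{thr}\label{low}
Let $A\in\Z^{d\times n}$. If $\trop(A)\leq2$, or if $\trop(A)=3$ and $d\leq6$, then $\Kap(A)=\trop(A)$.
\end{thr}

\begin{proof}
By Lemmas~\ref{height}, \ref{compl}, and~\ref{pluck}, the columns of $A$ lie in $L(p)$ for a tropical Pl\"ucker vector $p$ of rank $\rho\leq\trop(A)$. Take $v_1,\ldots,v_d\in\Kf^\rho$ from Lemma~\ref{real}. Let $x$ be the $j$th column, and put $u_i=t^{-x_i}v_i$. Then $\deg\det(u_I)=p(I)-x(I)$. Since $x\in L(p)$, every $u_i$ belongs to an optimal subfamily, so its reduction is nonzero. Lemma~\ref{red} gives a linear form $\varphi_j$ with $\deg\varphi_j(v_i)=a_{ij}$ for all $i$. The matrix $(\varphi_j(v_i))$ is a lift of $A$ of rank at most $\rho$. The opposite inequality is Lemma~\ref{basic}(b).
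\end{proof}

\begin{remr}
The two numerical hypotheses act separately. The bound $3$ on the rank is what makes the completion possible, for any number of rows. The bound $6$ on the number of rows enters only in items 3 and 4 of the proof of Lemma~\ref{real}.
\end{remr}

\section{The main result}

For the negative part of Theorem~\ref{main} we use the two known counterexamples, and we include their verification.

\begin{ex}\label{fano}\cite[Section 7]{DSS}
Index the rows and columns of a $7$-by-$7$ matrix $C$ by the nonzero vectors of $\F_2^3$. Put $c_{uv}=1$ if $u\cdot v=0$, and $c_{uv}=0$ otherwise. Then $\trop(C)<4\leq\Kap(C)$.
\end{ex}

\begin{proof}
Let the coordinates of $q\in\F_8^3$ be linearly independent over $\F_2$. The matrix with entries $(u+tq)\cdot v$ is a lift of $C$ with coefficients in $\F_8$, and its rank is at most $3$. So $\trop(C)\leq3$ by Lemma~\ref{basic}(b).

If a lift over $\Kf$ had rank at most $3$, its constant terms would form a complex matrix of rank at most $3$ with zeros exactly where $u\cdot v=0$. Factoring this matrix through $\C^3$ would give seven points and seven lines in the complex projective plane with exactly the incidences of the Fano plane. Such a configuration exists only in characteristic $2$.
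\end{proof}

\begin{ex}\label{six}\cite[Example 2.1]{Sh6}
The matrix
$$A=\begin{pmatrix}
0&0&4&4&4&4\\
0&0&2&4&1&4\\
4&4&0&0&4&4\\
2&4&0&0&2&4\\
4&4&4&4&0&0\\
2&4&1&4&0&0
\end{pmatrix}$$
satisfies $\trop(A)<5\leq\Kap(A)$.
\end{ex}

\begin{proof}
The tuples $(\infty,\infty,0,0,0,0)$, $(0,0,\infty,\infty,1,1)$, and $(1,1,0,0,\infty,\infty)$ are dependences of the rows. So any five rows have a dependence, and $\trop(A)<5$ by Lemmas~\ref{dep} and~\ref{basic}(b).

Let $F$ be a lift, and put $I=\{1,3,5\}$, $J=\{2,4,6\}$. Modulo $t^4\Of$, the blocks $F[I|I]$, $F[I|J]$, $F[J|J]$ are invertible diagonal matrices. Hence the off-diagonal entries of the Schur complement
$$S=F[J|I]-F[J|J]\,F[I|J]^{-1}F[I|I]$$
have the same degrees as those of $F[J|I]$. This gives $\deg(s_{12}s_{23}s_{31})=6$ and $\deg(s_{13}s_{32}s_{21})=4$. In a matrix of rank at most $1$ these two products are equal, so $\operatorname{rank}F=3+\operatorname{rank}S\geq5$.
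\end{proof}

Larger examples are obtained by bordering, much as in~\cite[Section 4]{Sh}.

\begin{lem}\label{border}
Let $\trop(A)<r\leq\Kap(A)$.

(a) These inequalities persist if a row or a column of $A$ is repeated.

(b) Let $2N$ exceed all entries of $A$. Form $B$ by adding to $A$ a row and a column whose common entry is $0$ and whose other entries are $N$. Then $\trop(B)<r+1\leq\Kap(B)$.
\end{lem}

\begin{proof}
For (a), a matrix with two equal rows or columns is tropically singular, and a lift of the larger matrix contains a lift of $A$.

For (b), suppose that $B$ has a tropically non-singular submatrix of size $r+1$. If it meets both the new row and the new column, then its minimizing permutation uses their common entry, since $0+a_{ij}<2N$. So in every case Lemma~\ref{basic}(a) yields a tropically non-singular submatrix of $A$ of size $r$, a contradiction. Finally, in any lift of $B$, the Schur complement of the new corner entry is a lift of $A$, again because $a_{ij}<2N$. So the lift of $B$ has rank at least $r+1$.
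\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By transposition we may assume $d\leq n$. Suppose that one of (1)--(3) holds. By Lemma~\ref{integer}, it suffices to show that $\Kap(A)<r$ for integer matrices with $\trop(A)<r$. This follows from Lemma~\ref{corank} in case (2), and from Theorem~\ref{low} in cases (1) and (3).

If none of (1)--(3) holds, then either $r=4$ and $d\geq7$, or $5\leq r<d$. In the first case, take the matrix of Example~\ref{fano}. In the second, apply Lemma~\ref{border}(b) $r-5$ times to the matrix of Example~\ref{six}, which gives a square matrix of size $r+1\leq d$. In both cases, Lemma~\ref{border}(a) extends the result to a $d$-by-$n$ matrix $M$ with $\trop(M)<r\leq\Kap(M)$. So the $r$-by-$r$ minors are not a tropical basis.
\end{proof}

\end{document}
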